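\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vare}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Rate in the ergodic theorem for branching Brownian motion]{The exact rate in the ergodic theorem for the extremal process of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
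Arguin, Bovier and Kistler proved that the time-averaged law of the extremal process of branching Brownian motion converges almost surely to that of a Poisson cluster process. We find the speed of this convergence. For a non-degenerate bounded local functional, the error in the time integral up to $T$ is almost surely $o(b(T))$ if and only if $\int^\infty b(t)^{-3/2}\dd t<\infty$. The same test decides whether averages over the windows $[T,T+b(T)]$ converge to the ergodic limit. Divided by $T^{2/3}$, the error converges in law to an explicit $3/2$-stable process. For the position of the rightmost particle, the limit depends neither on the derivative martingale nor on the offspring law.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Consider a branching Brownian motion (BBM) $(x_v(t),v\in\Sigma(t))$ with natural filtration $(\F_t)$, started from one particle at the origin. Particles move as independent standard Brownian motions. At rate one, each is replaced by $k\ge1$ particles with probability $p_k$, where $\sum_k kp_k=2$ and $K_2\equiv\sum_k k(k-1)p_k<\infty$. Put
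\[
m(t)=\sqrt2\,t-\frac3{2\sqrt2}\log t,\qquad M_t=\max_{v\in\Sigma(t)}x_v(t)-m(t),\qquad \cE_t=\sum_{v\in\Sigma(t)}\delta_{x_v(t)-m(t)} .
\]
Bramson \cite{bramson,bramson_monograph} showed that $M_t$ converges in law. Lalley and Sellke \cite{LS} expressed the limit through the almost sure limit $Z>0$ of the derivative martingale
\[
Z(t)=\sum_{v\in\Sigma(t)}\big(\sqrt2t-x_v(t)\big)e^{-\sqrt2(\sqrt2t-x_v(t))}.
\]
The limit of the \emph{extremal process} $\cE_t$ was found in \cite{abbs,abk_extremal}. To describe it, take a Poisson process with intensity $C_{\max}z\sqrt2e^{-\sqrt2x}\dd x$, and attach to each atom an independent copy of a certain point process whose largest point is $0$. Call the result $\cP_z$, its law $\mu_z$, and write $\mu_z(F)=E[F(\cP_z)]$. Then, for a suitable constant $C_{\max}>0$,
\begin{equation}\label{eq:space}
\lim_{t\to\infty}\E\big[e^{-\int f\dd\cE_t}\big]=\E\big[\mu_Z\big(e^{-\int f\dd(\cdot)}\big)\big],\qquad f\in\mathcal C_c^+(\R).
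\end{equation}

This paper is about averages in time for a single realization. We call a measurable functional $F$ of point measures \emph{$K$-local} if it is bounded and depends only on the restriction of the measure to $(-K,\infty)$. It is \emph{local} if this holds for some $K$. No continuity is required. Set
\[
S_T(F)=\int_0^T\big(F(\cE_t)-\mu_Z(F)\big)\dd t .
\]
The ergodic theorem of Arguin, Bovier and Kistler \cite{abk_ergodic} says that $S_T(F)=o(T)$ almost surely when $F(\cE)=e^{-\int f\dd\cE}$ with $f\in\mathcal C_c^+(\R)$. Our first result replaces $o(T)$ by the optimal bound.

\begin{thm}[Almost sure rate]\label{thm:rate}
Let $F$ be local and let $b:(0,\infty)\to(0,\infty)$ be non-decreasing.
\begin{enumerate}
\item[(i)] If $\int^\infty b(t)^{-3/2}\dd t<\infty$, then almost surely
\[
\lim_{T\to\infty}\frac{S_T(F)}{b(T)}=0\qquad\text{and}\qquad\lim_{T\to\infty}\frac1{b(T)}\int_T^{T+b(T)}F(\cE_t)\dd t=\mu_Z(F).
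\]
\item[(ii)] If $\int^\infty b(t)^{-3/2}\dd t=\infty$ and $z\mapsto\mu_z(F)$ is not constant, then almost surely both statements fail, and $\limsup_{T\to\infty}|S_T(F)|/b(T)=\infty$.
\end{enumerate}
\end{thm}

Thus the error in the ergodic theorem is $O(T^{-1/3}(\log T)^{2/3+\vare})$ for every $\vare>0$, but not for $\vare=0$. Part (ii) applies to every Laplace functional with $f\ne0$ and to the indicators of the events $\{M_t\le x\}$.

To describe the fluctuations, let $L$ be the spectrally positive $3/2$-stable L\'evy process with $\E[e^{-qL_t}]=\exp(tq^{3/2})$, taken independent of the BBM. Define
\[
\kappa_z(F)=\int_0^\infty\big(\mu_{z+r^{-3/2}}(F)-\mu_z(F)\big)\dd r .
\]

\begin{thm}[Stable fluctuations]\label{thm:stable}
As $T\to\infty$,
\[
\big(T^{-2/3}S_{sT}(F)\big)_{s\ge0}\Longrightarrow\big(\kappa_Z(F)\,L_{Zs}\big)_{s\ge0}
\]
in the sense of finite-dimensional distributions, jointly with $Z$ and jointly for any finite set of local functionals $F$. Unless $z\mapsto\mu_z(F)$ is constant, $\kappa_Z(F)\neq0$ almost surely.
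\end{thm}

The same process $L$ serves for all functionals. If $\mu_z(F)=e^{-cz}$, as in the two examples above, then $\kappa_z(F)=-\Gamma(1/3)c^{2/3}e^{-cz}$. The maximum itself is not a local functional, but it can be treated too, and the outcome is particularly simple. Let $\gamma_{\rm E}$ be Euler's constant and put
\[
S_T(\max)=\int_0^T\Big(M_t-\frac{\log(C_{\max}Z)+\gamma_{\rm E}}{\sqrt2}\Big)\dd t .
\]

\begin{thm}[Position of the front]\label{thm:front}
For $b$ as in Theorem \ref{thm:rate}(i), $S_T(\max)=o(b(T))$ almost surely. Moreover,
\[
\big(Z,\ T^{-2/3}S_T(\max)\big)\Longrightarrow\big(Z,\ \pi\sqrt{2/3}\;L_1\big).
\]
\end{thm}

These results should be compared with the following earlier work. The ergodic theorem for the maximum was conjectured in \cite{LS} and appeared in \cite{abk_frontier}. Flath \cite{flath} recently gave a shorter proof for binary branching, repaired a gap in the localization step of \cite{abk_frontier}, and extended the theorem to unbounded functions of $M_t$. The theorems in \cite{abk_frontier,abk_ergodic,flath} give no rate, and we do not use them.

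The fluctuations are caused by the rare particles that reach $\sqrt2t-\frac1{2\sqrt2}\log t$. Such particles were found by Hu and Shi \cite{hushi}. Hu \cite{hu} gave an integral test for their height in branching random walks, which corresponds to ours through the heuristic in Section \ref{sec:outline}. Following a picture of Mueller and Munier \cite{MM}, Maillard and Pain \cite{MP} showed that these particles produce $1$-stable fluctuations of $Z(t)$. We borrow from \cite{MP} and \cite{BBS} the idea of stopping particles at a barrier and using the tail of $Z$ for their descendants. Conditioning on an intermediate time goes back to \cite{LS,abk_frontier}.

Two questions are left open: the true order of $S_T(F)$ when $\mu_z(F)$ is constant in $z$, and the case $K_2=\infty$.

\section{Outline of the Proof}\label{sec:outline}

We work with the coordinates $X_v(t)=2t-\sqrt2x_v(t)$, so that $x_v(t)-m(t)=(\frac32\log t-X_v(t))/\sqrt2$. Put
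\[
W_t=\sum_{v\in\Sigma(t)}e^{-X_v(t)},\qquad D_t=\sum_{v\in\Sigma(t)}X_v(t)e^{-X_v(t)}=\sqrt2Z(t).
\]
Heuristically, particles arrive $y$ units below $\frac32\log t$ at a rate proportional to $Ze^{-y}$. A time $s$ later, the descendants of such a particle look like an extra copy of $\cP_{z'}$, with $z'$ of order $e^ys^{-3/2}$. They therefore disturb the extremal process for a time of order $e^{2y/3}$, and disturbances longer than $b$ occur at a rate of order $b^{-3/2}$.

For the proof, fix $\lambda>1$ and consider the block $J=[T,\lambda T]$. Write $\|\cdot\|$ for the supremum norm on $J$, and set
\[
R=T/2,\qquad X_v=X_v(R),\qquad z_T=Z(R)_+,\qquad V_T=\sqrt T\,W_R .
\]
Let $\bP$ and $\bE$ denote probability and expectation given $\F_R$. For $v\in\Sigma(R)$, let $\cE_t^v$ be the part of $\cE_t$ formed by the descendants of $v$. The mean effect on $F$ of adding a configuration $\cE$ is
\[
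G_z^F(\cE)=E[F(\cE+\cP_z)]-\mu_z(F).
\]
Given a jointly measurable family $(F_s)_{s\in J}$ of $K$-local functionals bounded by one, define
\[
\psi_v(t)=\int_T^tG_{z_T}^{F_s}(\cE_s^v)\dd s,\qquad\Psi(t)=\sum_{v\in\Sigma(R)}\big(\psi_v(t)-\bE\psi_v(t)\big),\qquad t\in J.
\]
The processes $\psi_v$ are independent under $\bP$. Finally, for $A>0$, let $\sigma_A$ be the first time $r$ at which some $X_v(r)$ equals $\frac25\log(1+r)-A$, and let $\Omega_A=\{\sigma_A=\infty\}$. Lemma \ref{lem:barrier} shows that $\PP(\Omega_A)\uparrow1$ and that $V_T$ is tight.

The first step replaces the time integral by $\Psi$.

\begin{prop}\label{prop:lin}
There is $C=C(A,\lambda)$ such that, for large $T$, all $0\le K\le2\log\log T$ and all families $(F_s)$ as above,
\[
\PP\Big(\Omega_A,\ \sup_{t\in J}\Big|\int_T^t\big(F_s(\cE_s)-\mu_Z(F_s)\big)\dd s-\Psi(t)\Big|>T^{0.6}\Big)\le CT^{-0.01}.
\]
\end{prop}

The second step is a tail bound with no logarithmic loss. Let $\tau_v$ be the total time after $R$ during which some descendant of $v$ lies below
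\[
\bar a=\tfrac32\log(\lambda T)+\sqrt2K .
\]
The total variation of $\psi_v$ is at most $2\tau_v$.

\begin{prop}\label{prop:tail}
There is $C=C(\lambda)$ such that, for all $K\in\R$ and $b>0$,
\[
\sum_v\bP(\tau_v>b)+\bP(\|\Psi\|>b)\le Ce^{\sqrt2K}V_T\,Tb^{-3/2}.
\]
This remains true if the $\psi_v$ are replaced by any $\bP$-independent absolutely continuous processes that start from $0$, depend only on the subtree of $v$ and on $\F_R$, and have total variation at most $2\tau_v$.
\end{prop}

For fixed $K$, the two propositions and Lemma \ref{lem:barrier} give, uniformly in $(F_s)$ and $b>0$,
\begin{equation}\label{eq:max}
\PP\Big(\Omega_A,\ \sup_{t\in J}\Big|\int_T^t\big(F_s(\cE_s)-\mu_Z(F_s)\big)\dd s\Big|>b\Big)\le C\big(Tb^{-3/2}+T^{-0.01}\big).
\end{equation}
(For $b\le T^{2/3}$ there is nothing to prove.) This yields Theorem \ref{thm:rate}(i).

The third step identifies the large $\psi_v$, by applying \eqref{eq:max} to the descendants of a single particle. Here $F_s=F$ is a fixed local functional, possibly with values in $\R^d$. Put
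\[
H_z(t)=\int_0^t\big(\mu_{z+r^{-3/2}}(F)-\mu_z(F)\big)\dd r,\qquad\Pi(\mathrm dy)=\frac3{4\sqrt\pi}\,y^{-5/2}\dd y\quad(y>0).
\]
Since $\Gamma(-3/2)=4\sqrt\pi/3$, the measure $\Pi$ is the L\'evy measure of $L$.

\begin{prop}\label{prop:jumps}
Let $b=b_T\in[T^{2/3},T^{3/4}]$. Let $\Phi_T$ be uniformly bounded and uniformly Lipschitz functions on $\mathcal C(J,\R^d)$ that vanish on $\{\|\psi\|\le\vare\}$ for some fixed $\vare>0$. Put $\chi_{\theta,y}(t)=yH_{z_T}\big((t-\theta T)_+/(by)\big)$. Then, in probability,
\[
\frac{b^{3/2}}T\sum_v\bE\,\Phi_T(\psi_v/b)-Z\int_1^\lambda\dd\theta\int\Pi(\mathrm dy)\,\Phi_T(\chi_{\theta,y})\longrightarrow0 .
\]
\end{prop}

The choice $b=T^{2/3}$ leads to Theorem \ref{thm:stable}, and larger $b$ lead to Theorem \ref{thm:rate}(ii).

\section{Proofs}

Constants $C$ may depend on the offspring law, on $A$ and on $\lambda$, and $T$ is always large. We write $f\lesssim g$ for $f\le C(\log T)^Cg$. For a signed measure, $\|\cdot\|_\TV$ is the supremum of its integrals against functions bounded by one.

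\subsection{Preliminary estimates}

Let $\Theta_c$ shift a point measure by $c/\sqrt2$. By construction, $\Theta_c\cP_z$ has law $\mu_{ze^c}$, the sum of independent copies of $\cP_z$ and $\cP_{z'}$ has law $\mu_{z+z'}$, and $P(\max\cP_z\le x)=\exp(-C_{\max}ze^{-\sqrt2x})$. In particular, if $F$ is $K$-local and $|F|\le1$, then
\begin{equation}\label{eq:lip}
|\mu_z(F)-\mu_{z'}(F)|\le2\min\{1,C_{\max}e^{\sqrt2K}|z-z'|\}.
\end{equation}
Hence $\kappa_z(F)$ is bounded and continuous in $z$, and $H_z(t)\to\kappa_z(F)$ uniformly in $z$ as $t\to\infty$.

Under $\PP_y$, the process $X$ starts from one particle at $y$. The many-to-one formula reads
\[
\E_y\sum_{v\in\Sigma(t)}g\big(X_v(s),s\le t\big)=e^{-y}\,\E_y\big[e^{B_t}g(B_s,s\le t)\big],
\]
where $B$ is a Brownian motion of variance $2$. Let $q_s$ be the kernel of $B$ killed at $0$. Put $h_y(s)=ye^{-y^2/4s}/\sqrt{4\pi s^3}$ for $s>0$ and $h_y(s)=0$ otherwise. For $y>0$, this is the density of the hitting time of $0$. We will use
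\begin{equation}\label{eq:kernels}
\begin{gathered}
q_s(y,\xi)\le y\xi s^{-3/2},\qquad\int_0^\infty q_s(y,\xi)\dd s=y\wedge\xi,\\
|h_y(s)|\le Cs^{-1},\qquad|\partial_sh_y(s)|\le Cs^{-2},\qquad|\partial_yh_y(s)|\le Cs^{-3/2}.
\end{gathered}
\end{equation}

Start from $y>k$ and stop the particles when they first hit $k$. This gives a stopping line $\cL$, with hitting times $(t_w)_{w\in\cL}$. Given the stopped process, the particles of $\cL$ start independent BBMs \cite{chauvin}. The times $t_w$ have mean measure $e^{k-y}h_{y-k}(t)\dd t$. Counting pairs according to their last common ancestor, we get
\begin{equation}\label{eq:line}
\E_y|\cL|=e^{k-y},\qquad\E_y\big[|\cL|(|\cL|-1)\big]=K_2e^{k-y}\int_0^\infty\big((y-k)\wedge\xi\big)e^{-\xi}\dd\xi\le K_2e^{k-y}.
\end{equation}

\begin{lem}\label{lem:barrier}
We have $\PP(\Omega_A)\uparrow1$ as $A\to\infty$. For $r>0$ and $p\ge0$,
\begin{gather*}
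\E[W_r;\sigma_A>r]\le Cr^{-1/2},\qquad\E[D_r+AW_r;\sigma_A>r]\le A,\\
\E\Big[\sum_v(1+|X_v(r)|)^pe^{-2X_v(r)};\sigma_A>r\Big]\le C_p(1+r)^{-15/8}.
\end{gather*}
\end{lem}

\begin{proof}
The first two bounds follow from the many-to-one formula with killing at $-A$. For $r\ge1$, the third expectation is at most
\[
\int_{\frac25\log(1+r)-A}^\infty(1+|\xi|)^pe^{-\xi}q_r(A,\xi+A)\dd\xi\le C_pr^{-19/10}\log^{p+1}(2+r),
\]
and for $r\le1$ it is bounded. By \eqref{eq:line}, some particle reaches $-A$ with probability at most $e^{-A}$. Next, apply \eqref{eq:line} to the particles alive at time $2^n$. The probability that none has reached $-A$ by then, but that one later goes below $\frac25\log(1+2^{n+1})$, is at most $C2^{2n/5}2^{-n/2}$. The Borel--Cantelli lemma gives the first claim.
\end{proof}

For $t\in J$, put $\Lambda_t=\sqrt{4\pi}\,t^{3/2}\sum_ve^{-X_v}h_{X_v}(t-R)$.

\begin{lem}\label{lem:mart}
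Uniformly in $t\in J$,
\[
\E\big[|\Lambda_t-D_R|;\sigma_A>R\big]+\E\big[|\sqrt2Z-D_R|;\Omega_A\big]\le CT^{-7/16}.
\]
\end{lem}

\begin{proof}
If $\partial_rg+\partial_y^2g=0$, then by It\^o's formula $\sum_ve^{-X_v(r)}g(r,X_v(r))$ is a local martingale. Its predictable quadratic variation grows at rate at most $C\sum_ve^{-2X_v(r)}(g^2+(\partial_yg)^2)(r,X_v(r))$. We stop it at $\sigma_A$ and use Lemma \ref{lem:barrier}. For $g(r,y)=y$, the increment after time $R$ has second moment at most $C\int_R^\infty r^{-15/8}\dd r\le CT^{-7/8}$. Next take
\[
g(r,y)=y\Big[\Big(\frac t{t-r}\Big)^{3/2}e^{-y^2/4(t-r)}-1\Big],\qquad r\le R\le t/2 .
\]
This martingale starts from $0$ and equals $\Lambda_t-D_R$ at time $R$. Since $|g|+|\partial_yg|\le C(1+|y|)^3(1+r)/t$, its stopped version has second moment at most $Ct^{-2}\int_0^R(1+r)^{1/8}\dd r\le CT^{-7/8}$.
\end{proof}

\subsection{The descendants of one particle}

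Let $\pi_s$ be the point measure of the positions $X_v(s)$ that lie in $(-\infty,0)$. Let $Q_{s,y}$ be its law under $\PP_y$, restricted to the non-zero measures. Put
\[
u(s,y)=\PP_y(\pi_s\ne0),\qquad\tau=\int_0^\infty\1_{\{\pi_s\ne0\}}\dd s,\qquad U(y)=\E_y\tau,
\]
with $u=0$ and $Q=0$ at negative times. With $\hat y=y+\frac32\log(1+s)$, we have
\begin{equation}\label{eq:u}
u(s,y)\le e^{-y_+},\qquad u(s,y)\le C(1+\hat y_+)^3e^{-\hat y}.
\end{equation}
The first bound follows from \eqref{eq:line}. The second is trivial for $\hat y\le1$. It follows from the first if $s\le2$ or $\hat y\ge\sqrt s$, and from Bramson's estimate (Theorem \ref{thm:bramson}) otherwise. Integrating it for $y\le0$, and stopping particles at $0$ for $y>0$, we obtain
\begin{equation}\label{eq:U}
U(y)\le Ce^{-2y/3}\quad(y\le0),\qquad U(y)\le e^{-y}U(0)\quad(y\ge0).
\end{equation}

\begin{lem}\label{lem:Q}
There is a finite measure $\nu$ such that, for $s\ge2$ and $y\ge-2\log s$,
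\[
\|e^yQ_{s,y}-h_y(s)\nu\|_\TV\le Cs^{-3/2}\log^3s .
\]
\end{lem}

\begin{proof}
Let $y>k>0$ and stop the particles at $k$. Then $\pi_s$ is the sum of the contributions $\pi^w$ of the particles $w\in\cL$. Suppose that $N$ of these are non-zero. If $|g|\le1$ and $g(0)=0$, then $|g(\sum_w\pi^w)-\sum_wg(\pi^w)|\le2N(N-1)$. Hence
\begin{equation}\label{eq:renewal}
\Big\|e^yQ_{s,y}-e^k\int_0^\infty h_{y-k}(s-r)Q_{r,k}\dd r\Big\|_\TV\le2e^y\,\E_y\sum_{w\ne w'}u(s-t_w,k)u(s-t_{w'},k).
\end{equation}
By \eqref{eq:line}, \eqref{eq:u} and \eqref{eq:U}, both the right side and its integral over $s$ are at most $Ce^{-k}$. So the finite measures $\nu_k=e^k\int_0^\infty Q_{r,k}\dd r$ satisfy $\|\nu_y-\nu_k\|_\TV\le Ce^{-k}$. They therefore converge to a finite measure $\nu$, and $\|\nu-\nu_k\|_\TV\le Ce^{-k}$.

Now take $k=\frac32\log s$. If $y\le k$, each of the two terms in the statement is at most $Cs^{-3/2}\log^3s$ by \eqref{eq:u}. If $y>k$, the second measure in \eqref{eq:renewal} differs from $h_{y-k}(s)\nu_k$ by at most
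\[
C\int_0^\infty|h_{y-k}(s-r)-h_{y-k}(s)|\,\frac{(k+\log(2+r))^3}{(1+r)^{3/2}}\dd r\le Cs^{-3/2}\log^3s .
\]
Here we used $|\partial_sh|\le Cs^{-2}$ for $r\le s/2$, and $\int h_{y-k}=1$ and $h_{y-k}(s)\le C/s$ for $r>s/2$. It remains to replace $\nu_k$ by $\nu$ and $h_{y-k}(s)$ by $h_y(s)$, at a cost of $Cks^{-3/2}$.
\end{proof}

We next consider two times. Let $x\ge0$ and $y>-x$. Let $\mathcal A_s^x$ be the event that, at time $s$, some particle whose ancestral path has not hit $-x$ lies below $0$. Suppose that $\mathcal A_s^x$ and $\mathcal A_{s'}^x$ both occur, with $s<s'$. Then either the second particle descends from the first, or their paths separate at a branching event before time $s$. Taking expected numbers in the two cases gives
\begin{equation}\label{eq:two}
\begin{aligned}
e^y\,\PP_y(\mathcal A_s^x\cap\mathcal A_{s'}^x)\le{}&\int_{-x}^0e^\xi q_s(y+x,\xi+x)\,u(s'-s,\xi)\dd\xi\\
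&+K_2\int_0^s\dd r\int_{-x}^\infty e^\xi q_r(y+x,\xi+x)\,u(s-r,\xi)u(s'-r,\xi)\dd\xi .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:occ}
\begin{enumerate}
\item[(a)] The time $\tau^x=\int_0^\infty\1_{\mathcal A_s^x}\dd s$ satisfies $\E_y[(\tau^x)^2]\le Ce^{-y}e^{x/3}$.
\item[(b)] For all $y\in\R$ and $b>0$, we have $\PP_y(\tau>b)\le Ce^{-y}b^{-3/2}$.
\item[(c)] For $s,s'\in[T/2,\lambda T]$ and $y\ge-2\log T$,
\[
\PP_y(\pi_s\ne0,\ \pi_{s'}\ne0)\lesssim e^{-y}T^{-3/2}\Big(1+\frac{1+y_+}{(1+|s-s'|)^{1/2}}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Integrate \eqref{eq:two} over $s<s'$. By \eqref{eq:kernels} and \eqref{eq:U}, the result is at most
\[
C\int_{-x}^\infty(\xi+x)e^\xi\big(U(\xi)\1_{\{\xi<0\}}+U(\xi)^2\big)\dd\xi\le Ce^{x/3}.
\]

(b) For $b\le1$, use Markov's inequality and $U(y)\le Ce^{-y}$. For $b>1$, put $x=\frac32\log b$. We may assume $y>-x$. By \eqref{eq:line} and (a), $\PP_y(\tau>b)\le e^{-y-x}+Cb^{-2}e^{-y}e^{x/3}$, which is the claim.

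(c) Let $s<s'$ and $x=3\log T$. The level $-x$ is reached with probability at most $e^{-y}T^{-3}$, so it suffices to bound \eqref{eq:two}. We use $u(s-r,\xi)\le e^{-\xi_+}$ and, for $t\le\lambda T$, $e^\xi u(t,\xi)\lesssim(1+\xi_+)^3(1+t)^{-3/2}$. The first term is $\lesssim(1+y_+)T^{-3/2}(1+s'-s)^{-3/2}$. In the second term, the range $r\le s/2$ contributes $\lesssim T^{-3/2}$, because $\int q_r\dd r\le\xi+x$. The range $r>s/2$ contributes $\lesssim(1+y_+)T^{-3/2}(1+s'-s)^{-1/2}$, because there $q_r\le C(y+x)(\xi+x)T^{-3/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}

We work on $\{\sigma_A>R\}$, where all $X_v$ are positive. Note that $e^{\sqrt2K}\lesssim1$. Put $a(t)=\frac32\log t+\sqrt2K$. We identify point measures on $(-K,\infty)$ with point measures on $(-\infty,0)$ through the map $x\mapsto-\sqrt2(x+K)$. The restrictions of $\cE_t$ and $\cE_t^v$ then become measures $\eta_t$ and $\eta_t^v$, and $\eta_t=\sum_v\eta_t^v$. Under $\bP$, the measure $\eta_t^v$ has the law of $\pi_{t-R}$ under $\PP_{X_v-a(t)}$. Let $u_v(t)=\bP(\eta_t^v\ne0)$.

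\emph{Step 1: the conditional law.} Lemma \ref{lem:Q} and the bound on $\partial_yh$ give
\begin{equation}\label{eq:intensity}
u_v(t)\lesssim(1+X_v)e^{-X_v},\qquad\Big\|\sum_vQ_{t-R,X_v-a(t)}-\frac{e^{\sqrt2K}}{\sqrt{4\pi}}\Lambda_t\,\nu\Big\|_\TV\lesssim W_R .
\end{equation}
Let $\tilde\mu_z$ be the law of the sum of the atoms of a Poisson process with intensity $ze^{\sqrt2K}\nu/\sqrt{2\pi}$, and let $\delta_t=\|\bP(\eta_t\in\cdot)-\tilde\mu_{z_T}\|_\TV$. Bernoulli and Poisson variables of mean $u$ can be coupled to agree with probability at least $1-u^2$. Two Poisson processes can be coupled to agree except with probability at most the $\TV$ distance of their intensities. Therefore $\delta_t\lesssim\sum_vu_v(t)^2+W_R+|\Lambda_t-D_R|$, and Lemmas \ref{lem:barrier} and \ref{lem:mart} give
\begin{equation}\label{eq:delta}
\E[\delta_t;\sigma_A>R]\lesssim T^{-7/16}.
\end{equation}

We claim that $\tilde\mu_z$ is the law of the restriction of $\cP_z$. Fix $K$ and $f\in\mathcal C_c^+((-K,\infty))$. The two Laplace functionals at $f$ have the forms $e^{-\tilde cz}$ and $e^{-cz}$. By \eqref{eq:delta} and \eqref{eq:space}, $\E e^{-\tilde cZ}=\E e^{-cZ}$. Since $Z>0$, this forces $\tilde c=c$, which proves the claim. Together with \eqref{eq:lip} and Lemma \ref{lem:mart}, we obtain
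\begin{equation}\label{eq:mean}
\E\Big[\int_J|\bE F_s(\cE_s)-\mu_Z(F_s)|\dd s;\ \Omega_A\Big]\lesssim T^{9/16}.
\end{equation}

\emph{Step 2: interactions between subtrees.} Let $\mathcal G=\{\sigma_A>R,\ W_R\le T^{-0.48},\ D_R\le T^{0.02}\}$. By Lemma \ref{lem:barrier}, $\PP(\Omega_A\setminus\mathcal G)\le CT^{-0.02}$. On $\mathcal G$, \eqref{eq:intensity} and Lemma \ref{lem:occ}(c) with $y=X_v-\bar a$ give
\[
\bar u(t)\equiv\sum_vu_v(t)\lesssim T^{0.02},\qquad\rho(t,t')\equiv\sum_v\bP(\eta_t^v\ne0,\eta_{t'}^v\ne0)\lesssim\frac{T^{0.02}}{(1+|t-t'|)^{1/2}}.
\]
Put $\eta_s^{\ne v}=\eta_s-\eta_s^v$ and, for deterministic $\eta$, $\hat G_{s,v}(\eta)=\bE[F_s(\eta+\eta_s^{\ne v})-F_s(\eta_s^{\ne v})]$. Define
\[
r_s=F_s(\eta_s)-\bE F_s(\eta_s)-\sum_v\big(\hat G_{s,v}(\eta_s^v)-\bE\hat G_{s,v}(\eta_s^v)\big).
\]
For an interval $I\subset J$, regard $Y=\int_IF_s(\eta_s)\dd s$ as a function of the independent subtrees. Then $\int_Ir_s\dd s$ is the sum of the terms of order at least two in the orthogonal (Hoeffding) decomposition of $Y$; see \cite{ES}. Let $\nabla_v$ be the orthogonal projection that subtracts the average over subtree $v$. Each term of order at least two is left fixed by some product $\nabla_v\nabla_{v'}$ with $v\neq v'$, so
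\[
\bE\Big(\int_Ir_s\dd s\Big)^2\le\sum_{\{v,v'\}}\bE(\nabla_v\nabla_{v'}Y)^2\le\sum_{\{v,v'\}}\bE\big(Y-Y^v-Y^{v'}+Y^{vv'}\big)^2 ,
\]
where superscripts indicate deleted subtrees. The integrand of the last second difference is at most $4$ in absolute value, and it vanishes unless $\eta_s^v$ and $\eta_s^{v'}$ are both non-zero. By independence, on $\mathcal G$,
\[
\bE\Big(\int_Ir_s\dd s\Big)^2\le8\int_I\int_I\rho(t,t')^2\dd t\dd t'\lesssim T^{0.04}|I|.
\]
Every interval $[T,T+j]$ with $j\in\mathbb N$ is a disjoint union of $O(\log T)$ dyadic intervals. So the Cauchy--Schwarz inequality gives $\bE\max_j(\int_T^{T+j}r_s\dd s)^2\lesssim T^{1.04}$. Moreover $|r_s|\le2+2\#\{v:\eta_s^v\ne0\}+2\bar u(s)$, so that $\bE r_s^2\lesssim T^{0.04}$. This controls the increments between consecutive points $T+j$, and we conclude that
\begin{equation}\label{eq:second}
\bE\sup_{t\in J}\Big(\int_T^tr_s\dd s\Big)^2\lesssim T^{1.04}\quad\text{on }\mathcal G.
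\end{equation}

\emph{Step 3: the linear term.} The law of $\eta_s^{\ne v}$ is within $\delta_s+2u_v(s)$ of $\tilde\mu_{z_T}$. Hence $|\hat G_{s,v}-G_{z_T}^{F_s}|\le2\delta_s+4u_v(s)$, and both functions vanish at the zero measure. Replacing $\hat G_{s,v}$ by $G_{z_T}^{F_s}$ for all $v$ thus causes an error whose supremum over $J$ has expectation on $\mathcal G$ at most
\[
C\,\E\Big[\int_J\Big(\bar u(s)\delta_s+\sum_vu_v(s)^2\Big)\dd s;\ \mathcal G\Big]\lesssim T^{1.02-7/16}=T^{0.5825}.
\]
Markov's inequality, applied to this bound, to \eqref{eq:mean} and to \eqref{eq:second}, finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop:tail}}

Put $p=e^{\sqrt2K}V_TTb^{-3/2}$. Since $\sum_ve^{\bar a-X_v}=\lambda^{3/2}e^{\sqrt2K}V_TT$, Lemma \ref{lem:occ}(b) gives $\sum_v\bP(\tau_v>b)\le Cp$. Integrating this tail bound, we find
\begin{equation}\label{eq:trunc}
\sum_v\bE[\tau_v;\tau_v>b]\le Cpb,\qquad\sum_v\bE[\tau_v^2;\tau_v\le b]\le Cpb^2 .
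\end{equation}
The part of $\Psi$ that comes from the processes $\psi_v\1_{\{\tau_v>b\}}$ is handled by the first bound and Markov's inequality. Let $\phi_v=\psi_v\1_{\{\tau_v\le b\}}$ have total variation $\ell_v$. By the second bound, it suffices to show that
\[
\bE\Big\|\sum_v(\phi_v-\bE\phi_v)\Big\|^2\le16\sum_v\bE\ell_v^2 .
\]
By symmetrization, the left side is at most $4\bE\|\sum_v\epsilon_v\phi_v\|^2$, with independent random signs $\epsilon_v$. Given the $\phi_v$, choose independent times $s_v$ with densities $|\phi_v'|/\ell_v$. Then $\phi_v(t)$ is the mean of $\ell_v\operatorname{sgn}(\phi_v'(s_v))\1_{\{s_v\le t\}}$, and by Jensen's inequality we may replace $\phi_v$ by this step function. Once the indices are ordered by the times $s_v$, the supremum over $t$ is a maximum of partial sums of independent symmetric variables. Doob's inequality bounds its second moment by $4\sum_v\ell_v^2$.\qed

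\subsection{Proof of Proposition \ref{prop:jumps}}

We may assume $|F|\le1$. Constants now also depend on $K$ and on the family $(\Phi_T)$. Fix $\beta>0$, which will tend to infinity after $T$, and set
\[
\gamma=\tfrac32\log(T/b)+\beta,\qquad x=\bar a-\gamma=\tfrac32\log b-\beta+O(1).
\]
Since $\gamma\le\frac12\log T+\beta$, \eqref{eq:u} shows that $\min_vX_v>\gamma$ with probability tending to one. We work on this event. Let $\cL_v$ be the line of descendants of $v$ stopped at $\gamma$. For $w\in\cL_v$, define $\psi_w$ and $\tau_w$ like $\psi_v$ and $\tau_v$, using only the descendants of $w$. Let $\tau_v^0$ be the time during which some descendant of $v$ that has not hit $\gamma$ lies below $\bar a$.

\emph{Step 1: one particle of the line dominates.} Put $\ell_0=\tau_v^0/b$, $\ell_w=\tau_w/b$ and
\[
\Xi_v=\ell_0^2+\ell_0\sum_w\ell_w+\sum_{w\ne w'}\ell_w\ell_{w'}.
\]
Let $\ell_*=\ell_{w_*}$ be the largest $\ell_w$, and let $\ell'=\ell_0+\sum_{w\ne w_*}\ell_w$. If $\cL_v$ is empty, take $\ell_*=0$ and $\psi_{w_*}=0$. Since $\ell_w^2\le\ell_w\ell_*$, we have $\ell'(\ell'+\ell_*)\le3\Xi_v$. Also $\|\psi_v-\psi_{w_*}\|\le4b\ell'$ and $\|\psi_w\|\le2b\ell_w$. So the difference $\Phi_T(\psi_v/b)-\sum_w\Phi_T(\psi_w/b)$ is at most $C\ell'$ in absolute value. It vanishes unless $2(\ell'+\ell_*)>\vare$, and is therefore at most $C\Xi_v$.

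Given the stopped process, the $\ell_w$ are independent, with mean $U(-x)/b\le Ce^{-2\beta/3}$. By Lemma \ref{lem:occ}(a), $\bE\ell_0^2\le Ce^{\gamma-X_v}e^{-4\beta/3}$. With \eqref{eq:line} and the Cauchy--Schwarz inequality, this gives $\bE\Xi_v\le Ce^{\gamma-X_v}e^{-4\beta/3}$. Since $e^\gamma W_R=e^\beta V_TTb^{-3/2}$, we arrive at
\begin{equation}\label{eq:step1}
\frac{b^{3/2}}T\sum_v\bE\Big|\Phi_T(\psi_v/b)-\sum_{w\in\cL_v}\Phi_T(\psi_w/b)\Big|\le Ce^{-\beta/3}V_T .
\end{equation}

\emph{Step 2: the intensity of the line.} Let $\varphi(t)$ be the $\bP$-expectation of $\Phi_T(\psi_w/b)$ for a particle $w$ with $t_w=t$. Then
\begin{equation}\label{eq:step2}
\frac{b^{3/2}}T\sum_v\bE\sum_{w\in\cL_v}\Phi_T(\psi_w/b)=e^\beta\sqrt T\int_R^{\lambda T}\sum_ve^{-X_v}h_{X_v-\gamma}(t-R)\,\varphi(t)\dd t .
\end{equation}
By \eqref{eq:u}, for $N\ge1$,
\begin{equation}\label{eq:late}
\frac1b\int_{Nb}^\infty u(s,-x)\dd s\le C_\beta N^{-1/3}.
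\end{equation}
Hence $\varphi\to0$ uniformly on $[R,T-\sqrt{Tb}]$. The integral of $h_{X_v-\gamma}(t-R)$ over $[T-\sqrt{Tb},T]$ is at most $C\sqrt{b/T}$. So the times $t<T$ contribute $o(1)V_T$ to \eqref{eq:step2}. For $t\in J$, the sum over $v$ equals $t^{-3/2}(\Lambda_t/\sqrt{4\pi}+O(\gamma W_R))$. By Lemma \ref{lem:mart}, \eqref{eq:step2} therefore differs from
\begin{equation}\label{eq:step2b}
\frac Z{\sqrt{2\pi}}\int_1^\lambda e^\beta\theta^{-3/2}\varphi(\theta T)\dd\theta
\end{equation}
by a term that tends to $0$ in probability.

\emph{Step 3: the effect of one particle.} Let $t_w=\theta T$ with $\theta\in[1,\lambda]$. Let $\cE_s'$ and $Z'$ be the extremal process and the limit of the derivative martingale of the BBM started by $w$. Then, with $z=z_T$,
\[
\psi_w(t)=\int_0^{(t-\theta T)_+}G_z^F(\Theta_{c_s}\cE_s')\dd s,\qquad e^{c_s}=e^{-\beta}\Big(\frac{\theta b}s\Big)^{3/2}\Big(1+\frac s{\theta T}\Big)^{3/2}.
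\]
For $s\in[b/N,Nb]$ the shifts $c_s$ are bounded. So the functionals $G_z^F\circ\Theta_{c_s}$ are bounded by $2$ and $K'$-local, with $K'$ independent of $T$, $\theta$ and $z$. Their means are
\[
\mu_{Z'}(G_z^F\circ\Theta_{c_s})=\mu_{z+Z'e^{c_s}}(F)-\mu_z(F).
\]
Apply \eqref{eq:max} to $\cE'$ on the block $[b/N,Nb]$, with threshold $b^{0.9}$. It shows that on this block the integrand can be replaced by its mean, with an error that is $o(b)$ in probability, uniformly in $t$. By \eqref{eq:lip}, the factor $(1+s/\theta T)^{3/2}$ can then be dropped.

The times $s<b/N$ contribute at most $2/N$ to $\psi_w/b$, and the times $s>Nb$ are controlled by \eqref{eq:late}. The corresponding parts of the integral of the mean are small by \eqref{eq:lip}. Letting $N\to\infty$ after $T$, we find that
\[
\|\psi_w/b-\chi_{\theta,Y}\|\to0\ \text{ in probability},\qquad\text{where }Y=\theta\,(e^{-\beta}Z')^{2/3},
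\]
uniformly in $\theta$ and $z$. Thus $\varphi(\theta T)=\bE\Phi_T(\chi_{\theta,Y})+o(1)$.

\emph{Step 4: the limit $\beta\to\infty$.} By \eqref{eq:lip}, $|H_z'(r)|\le C\min(1,r^{-3/2})$. So the functions $y\mapsto\Phi_T(\chi_{\theta,y})$ are uniformly Lipschitz and vanish on some fixed interval $(0,y_0]$. By Theorem \ref{thm:Z}, as $\beta\to\infty$,
\[
\frac{e^\beta\theta^{-3/2}}{\sqrt{2\pi}}\,\PP(Y>y)=(1+o(1))\frac{y^{-3/2}}{2\sqrt\pi}=(1+o(1))\,\Pi(y,\infty),
\]
uniformly in $y\ge y_0$ and $\theta\in[1,\lambda]$. After an integration by parts, $(2\pi)^{-1/2}e^\beta\theta^{-3/2}\,\bE\Phi_T(\chi_{\theta,Y})$ differs from $\int\Phi_T(\chi_{\theta,y})\Pi(\mathrm dy)$ by a quantity that tends to $0$ as $\beta\to\infty$, uniformly in $T$, $\theta$ and $z$. Insert this in \eqref{eq:step2b}, and use \eqref{eq:step1} and the tightness of $V_T$.\qed

\subsection{Proof of Theorem \ref{thm:stable}}

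Collect the functionals into one $\R^d$-valued $F$, and take $b=T^{2/3}$. For $s_1,\dots,s_n\in[1,\lambda]$ and $\alpha_1,\dots,\alpha_n\in\R^d$, put $l(\psi)=\sum_j\alpha_j\cdot\psi(s_jT)$ and $Y_v=l(\psi_v/b)$. By \eqref{eq:U},
\begin{equation}\label{eq:small}
\bE\tau_v\le CT^{3/2}e^{-X_v},
\end{equation}
and $\max_vT^{3/2}e^{-X_v}$ is tight by \eqref{eq:u}. So $\sum_v(\bE|Y_v|)^2$ is at most $T^{-1/3}$ times a tight variable. By independence,
\[
\bE e^{il(\Psi/b)}=\exp\Big(\sum_v\bE\big[e^{iY_v}-1-iY_v\big]+o(1)\Big),
\]
where $o(1)$ tends to $0$ in probability.

Multiply $e^{il(\psi)}-1-il(\psi)$ by a Lipschitz function of $\|\psi\|$ that takes values in $[0,1]$, equals $1$ on $[2\vare,1/\vare]$ and vanishes outside $[\vare,2/\vare]$. By Proposition \ref{prop:tail} and \eqref{eq:trunc}, this changes the sum by at most $C\sqrt\vare\,V_T$. It changes the corresponding integral in Proposition \ref{prop:jumps} by at most $C\sqrt\vare\,Z$. Since $T/b\to\infty$, for almost every $\theta$ we have
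\[
l(\chi_{\theta,y})\to yc(\theta),\qquad c(\theta)=\sum_j\alpha_j\cdot\kappa_Z(F)\1_{\{\theta<s_j\}}.
\]
Proposition \ref{prop:jumps} now gives, in probability,
\[
\bE e^{il(\Psi/b)}\longrightarrow\exp\Big(Z\int_1^\lambda\dd\theta\int\big(e^{iyc(\theta)}-1-iyc(\theta)\big)\Pi(\mathrm dy)\Big).
\]
The limit is the characteristic function of $(\kappa_Z(F)L_{Z(s_j-1)})_j$ given $Z$. Recall that $z_T$ is $\F_R$-measurable and tends to $Z$. By Proposition \ref{prop:lin}, it follows that $T^{-2/3}(S_{sT}-S_T)$, $s\ge1$, converges to $\kappa_Z(F)L_{Z(s-1)}$, jointly with $Z$.

Replace $T$ by $\delta T$ and use the scaling of $L$. Then $T^{-2/3}(S_{sT}-S_{\delta T})$, $s\ge\delta$, converges to $\kappa_Z(F)L_{Z(s-\delta)}$. Apply \eqref{eq:max}, with thresholds $\vare2^{-j/2}T^{2/3}$, to those blocks $[2^{-j}\delta T,2^{1-j}\delta T]$, $j\geq1$, that lie above $\sqrt T$. The remaining times contribute $O(\sqrt T)$, so
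\[
\limsup_{T\to\infty}\PP\big(\Omega_A,\ |S_{\delta T}|>3\vare T^{2/3}\big)\le C\delta\vare^{-3/2}.
\]
Letting $\delta\to0$ proves the convergence.

It remains to study the zeros of $\kappa_z(F)$ for real-valued $F$. We have $\kappa_z(F)=\mu_z(\tilde F)$, where
\[
\tilde F(\cE)=\int_0^\infty\big(E[F(\cE+\cP_{r^{-3/2}})]-F(\cE)\big)\dd r
\]
is local. Conditioning on the Poisson number of clusters that meet $(-K,\infty)$ shows that $\mu_z(\tilde F)$ is analytic in $z$. The law of $Z$ has no atoms: if the first branching occurs at position $\xi$, then $Z$ is $e^{-\xi}$ times an independent positive variable, and $\xi$ has a density. So $\kappa_Z(F)\ne0$ almost surely, unless $\kappa_z(F)$ vanishes identically.

Suppose that it does. Since
\[
\kappa_z(F)=\frac23\int_0^\infty\big(\mu_{z+y}(F)-\mu_z(F)\big)y^{-5/3}\dd y,
\]
the bounded Lipschitz function $z\mapsto\mu_z(F)$ is then annihilated by the generator of a $2/3$-stable subordinator. Hence $\mu_z(F)=\E[\mu_{z+t^{3/2}\zeta}(F)]$ for all $t>0$, where $\zeta$ is a positive stable variable. As $\zeta$ has a density, the $\TV$ distance between the laws of $z+t^{3/2}\zeta$ and $z'+t^{3/2}\zeta$ tends to $0$ as $t\to\infty$. So $\mu_z(F)$ is constant.\qed

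\subsection{Proof of Theorem \ref{thm:rate}}

We assume $|F|\le1$, write $S_t=S_t(F)$, and take $\lambda=2$.

\emph{Part (i).} Let $T_n=2^n$ and $b_n=\inf_{j\ge n}2^{-0.6(j-n)}b(T_j)$. Then
\[
\sum_nT_nb_n^{-3/2}\le\sum_n\sum_{j\ge n}2^n2^{0.9(j-n)}b(T_j)^{-3/2}\le C\sum_jT_jb(T_j)^{-3/2}<\infty .
\]
By \eqref{eq:max} and the Borel--Cantelli lemma, $\sup_{t\in[T_n,2T_n]}|S_t-S_{T_n}|=o(b_n)$ almost surely. Since $b_j\le2^{-0.6(n-j)}b(T_n)$ for $j\le n$, summing over the blocks gives $S_T=o(b(T))$.

Apply this result to $\tilde b(t)=\min\{b(t/2),t^{3/4}\}$, which also satisfies the hypothesis. Distinguishing the cases $b(T)\le T$ and $b(T)>T$, we see that $\tilde b(T+b(T))\le2b(T)$ for large $T$. Hence $S_{T+b(T)}-S_T=o(b(T))$.

\emph{Part (ii).} Let $T_n=4^n$ and $\alpha_n=\min\{1,T_nb(2T_n)^{-3/2}\}$, so that $\sum\alpha_n=\infty$. Put
\[
\vare_n=\frac{\alpha_n}{\alpha_1+\dots+\alpha_n},\qquad b_n=(T_n/\vare_n)^{2/3}.
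\]
Then $\vare_n\to0$, $\sum\vare_n=\infty$, $b_n\ge T_n^{2/3}$ and $b(2T_n)=o(b_n)$. We discard the indices with $b_n>T_n^{3/4}$; their $\vare_n$ are summable.

Fix $N\ge1$ and take $T=T_n$. For a function $\psi$ on $J$, let
\[
\osc\psi=\sup\{|\psi(t)-\psi(t')|:|t-t'|\le Nb_n\},
\]
and put $B_v=\{\osc\psi_v>4b_n\}$. Apply Proposition \ref{prop:jumps} to $\Phi_T(\psi)=\min\{1,(\osc\psi-4)_+\}$. With Fatou's lemma, it shows that, with probability tending to one,
\[
\sum_v\bP(B_v)\ge\tfrac12c_N\vare_n,\qquad\text{where }c_N=Z\,\Pi\{y:\ y|H_Z(N/y)|>5\}.
\]
Since $\kappa_Z(F)\ne0$, almost surely $c_N>0$ for all large $N$.

Let $B_v'$ be the event that no $B_{v'}$ with $v'\ne v$ occurs and that $\|\sum_{v'\ne v}(\psi_{v'}-\bE\psi_{v'})\|\le b_n/2$. Under $\bP$, it is independent of $B_v$, and the events $B_v\cap B_v'$ are disjoint. By Proposition \ref{prop:tail} and \eqref{eq:small}, with probability tending to one we have, for all $v$,
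\[
\bP(B_v')\ge1-CV_T\vare_n\ge\tfrac12,\qquad\|\bE\psi_v\|\le b_n/2 .
\]
In that case $B_v\cap B_v'$ implies the event $E_n=\{\osc\Psi\ge2b_n\}$. Consequently,
\[
\PP(E_n\mid\F_{T_n/2})\ge c_N\vare_n/4
\]
outside an event $\mathcal B_n$ with $\PP(\mathcal B_n)\to0$.

The ratio $\sum_{j\le n}\vare_j\1_{\mathcal B_j}/\sum_{j\le n}\vare_j$ tends to $0$ in $L^1$, and hence almost surely along a subsequence. So $\sum_n\vare_n\1_{\mathcal B_n^c}=\infty$ almost surely. Since $E_n\in\F_{T_{n+1}/2}$, L\'evy's conditional Borel--Cantelli lemma shows that $E_n$ occurs infinitely often, almost surely on $\{c_N>0\}$. By Proposition \ref{prop:lin}, for infinitely many $n$ there are then times $t<t'$ in $[T_n,2T_n]$ with
\[
t'-t\le Nb_n,\qquad|S_{t'}-S_t|\ge b_n .
\]
As $b(2T_n)=o(b_n)$, this proves $\limsup|S_T|/b(T)=\infty$.

Finally, tile $[t,t']$ by setting $t_0=t$ and $t_{i+1}=t_i+b(t_i)$. The interval left over has length at most $b(2T_n)=o(b_n)$. For large $n$, the complete windows therefore satisfy
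\[
\sum_i|S_{t_{i+1}}-S_{t_i}|\ge\frac{b_n}2\ge\frac1{2N}\sum_ib(t_i).
\]
On at least one of them, the average of $F$ differs from $\mu_Z(F)$ by at least $1/(2N)$.\qed

\subsection{Proof of Theorem \ref{thm:front}}

Let $F^x(\cE)=\1_{\{\max\cE>x\}}$. For a bounded set $I$, let $F^I=\int_IF^x\dd x$. If $I$ is an interval, $F^I$ is the maximum truncated to $I$, up to an additive constant. Take $T=T_n=2^n$, $\lambda=2$, $K=2\log\log T$ and $I_n=[-K,\log T]$.

We first show that truncation to $I_n$ is harmless. On $\Omega_A$, we have $M_t\le(1.1\log t+A)/\sqrt2<\log T$ for $t\in J$. For the lower end, Lemmas \ref{lem:barrier} and \ref{lem:mart} and the Borel--Cantelli lemma show that, almost surely along $T_n$, $\Lambda_T\to\sqrt2Z$ and eventually $W_R\le T^{-0.48}$. Also $\Lambda_t\ge2^{-3/2}\Lambda_T$ for $t\in J$, and $\nu\neq0$. So by \eqref{eq:intensity}, for all large $n$ and all $t\in J$,
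\[
\bP(M_t\le-K)\le e^{-\bar u(t)}\le\exp\big(-cZ(\log T)^{2\sqrt2}\big)\le T^{-5},
\]
with a constant $c>0$. It follows that, almost surely, the set $\{t\in J:M_t\le-K\}$ eventually has measure at most $T^{-2}$. Following a single line of descent shows that $-M_t\le2t$ for large $t$. Thus truncation changes $\int_JM_t\dd t$ by $O(1)$. The variable $\max\cP_Z$ has a Gumbel law with mean $(\log(C_{\max}Z)+\gamma_{\rm E})/\sqrt2$, and truncation changes this mean by $O(1/T)$.

Let $\Psi_n^I$ denote the process $\Psi$ for the functional $F^I$ on the $n$-th block. Proposition \ref{prop:lin}, applied to $F^{I_n}/|I_n|$, now gives, almost surely for large $n$,
\begin{equation}\label{eq:linmax}
\sup_{t\in J}\big|S_t(\max)-S_T(\max)-\Psi_n^{I_n}(t)\big|\le T^{0.61}.
\end{equation}
The functional $F^x$ is $(-x)$-local, and $G_z^{F^x}=g_z(x)F^x$ with $g_z(x)=\exp(-C_{\max}ze^{-\sqrt2x})$. By Proposition \ref{prop:tail}, the supremum of the corresponding process $\Psi$ has weak $L^{3/2}(\bP)$ norm at most $Cg_{z_T}(x)e^{-2\sqrt2x/3}(V_TT)^{2/3}$. Since weak $L^{3/2}$ is normable, we may integrate over $x\in I$ and obtain
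\begin{equation}\label{eq:tailmax}
\bP(\|\Psi_n^I\|>b)\le C\,\omega_{z_T}(I)^{3/2}\,V_TTb^{-3/2},\qquad\omega_z(I)=\int_Ig_z(x)e^{-2\sqrt2x/3}\dd x .
\end{equation}
Note that $\omega_z(\R)<\infty$ for $z>0$, and that $\omega_z$ decreases in $z$.

Consider the event $\Omega_A'=\Omega_A\cap\{z_{T_n}\ge1/A\text{ for all }n\ge A\}$, whose probability tends to one as $A\to\infty$. By \eqref{eq:tailmax} and Lemma \ref{lem:barrier}, $\PP(\Omega_A',\|\Psi_n^{I_n}\|>b)\le CT_nb^{-3/2}$ for $n\ge A$. With \eqref{eq:linmax}, the proof of Theorem \ref{thm:rate}(i) then gives the almost sure bound.

For the limit law, fix $N$ and let $T$ be arbitrary. By \eqref{eq:linmax} and Proposition \ref{prop:lin}, almost surely,
\[
\big|S_T(\max)-S_T(F^{[-N,N]})\big|\le O(T^{0.61})+\sum_{A\le n\le\log_2T}\big\|\Psi_n^{I_n\setminus[-N,N]}\big\| .
\]
By \eqref{eq:tailmax}, the expectation of the sum on $\Omega_A'$ is at most $C\omega_{1/A}([-N,N]^c)T^{2/3}$. The factor in front of $T^{2/3}$ tends to $0$ as $N\to\infty$. Theorem \ref{thm:stable} applies to $F^{[-N,N]}$, and by monotone convergence
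\[
\kappa_z(F^{[-N,N]})\uparrow\frac1{\sqrt2}\int_0^\infty\log\Big(1+\frac{r^{-3/2}}z\Big)\dd r=\frac{\pi z^{-2/3}}{\sqrt2\,\sin(2\pi/3)}=\pi\sqrt{2/3}\;z^{-2/3}.
\]
Given $Z$, the variable $Z^{-2/3}L_Z$ has the law of $L_1$. This completes the proof.\qed

\appendix
\section{Known results on the maximum and the derivative martingale}

Besides \eqref{eq:space} and the branching property at stopping lines, the proofs use two results on BBM. Both hold under the assumptions of Section 1.

\begin{thm}[{\cite[Proposition 3]{bramson}; see also \cite[Section 3]{abk_poisson}}]\label{thm:bramson}
There is $C$ such that $\PP(M_t\ge y)\le C(1+y)^2e^{-\sqrt2y}$ for all $t\ge2$ and $0<y<\sqrt t$.
\end{thm}

\begin{thm}\label{thm:Z}
Almost surely, $W_t\to0$ and $Z(t)\to Z\in(0,\infty)$ \cite{LS,YR}. Moreover,
\[
\lim_{y\to\infty}y\,\PP(\sqrt2Z>y)=1 .
\]
\end{thm}

The tail asymptotics are proved in \cite{BBS} for binary branching, and in \cite[Chapter 2, Proposition 4.1]{maillard} whenever $\sum_kp_kk\log^2k<\infty$. They are recalled in \cite[Section 1.1]{MP}, where the variable $Z_\infty$ is our $\sqrt2Z$.

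\end{document}
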